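\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ham}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convergence for fourth-order gradient flows on the line]{Convergence to equilibrium for the extended Fisher--Kolmogorov and Swift--Hohenberg equations on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fourth-order gradient flow
\begin{align*}
\partial_tu+\partial_x^4u-\beta\partial_x^2u+F'(u)=0,\qquad (t,x)\in(0,\infty)\times\R.
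\end{align*}
For the extended Fisher--Kolmogorov equation and every $\beta\geq0$, we show that each finite-energy solution converges to one stationary solution. No smallness, symmetry or nondegeneracy is assumed. The same holds for multi-well polynomial potentials with oscillatory tails. For the Swift--Hohenberg equation, each localized solution either converges or tends to infinity in $L^2$, provided that the spatial stable and unstable manifolds of zero do not coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting of the problem}
The subject of this paper is the parabolic equation
\begin{align}\label{GF}\tag{GF}
\partial_tu+\N(u)=0,\qquad \N(u)=\partial_x^4u-\beta\partial_x^2u+F'(u),\qquad x\in\R,
\end{align}
where $\beta\in\R$ and $F$ is a real polynomial of even degree at least four with positive leading coefficient. The two standard examples are the extended Fisher--Kolmogorov equation
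\begin{align}\label{EFK}\tag{EFK}
\partial_tu=-\partial_x^4u+\beta\partial_x^2u+u-u^3,\qquad\beta\geq0,
\end{align}
for which $F(u)=\frac14(1-u^2)^2$, and the Swift--Hohenberg equation
\begin{align}\label{SH}\tag{SH}
\partial_tu=-(1+\partial_x^2)^2u-\mu u+\nu u^2-u^3,\qquad\mu>0,
\end{align}
for which $\beta=-2$ and $F(u)=\frac{1+\mu}2u^2-\frac\nu3u^3+\frac14u^4$.

We call the points of $\A=\{a\in\R:F(a)=F'(a)=0\}$ \textit{wells}. Throughout, we assume that $\A\neq\emptyset$ and
\begin{align}\label{stable}
\xi^4+\beta\xi^2+F''(a)>0\qquad\text{for all }\xi\in\R,\ a\in\A.
\end{align}
Each well is then a hyperbolic equilibrium of the ordinary differential equation
\begin{align}\label{ODE}
\phi''''-\beta\phi''+F'(\phi)=0.
\end{align}
It is a \textit{saddle-focus} if $\beta^2<4F''(a)$, and a \textit{real saddle} otherwise.

Let $X$ be the set of $u\in H^2_{loc}(\R)$ such that $u-a_\pm\in H^2(\R_\pm)$ for some $a_\pm\in\A$. For $u\in X$ we put
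\begin{align*}
E(u)=\int_\R\Big(\frac12(u'')^2+\frac\beta2(u')^2+F(u)\Big)dx,\qquad S(u)=\|u'\|_{H^1}+\|\dist(u,\A)\|_{L^2}.
\end{align*}
For \eqref{EFK}, $X$ is exactly the set of functions of finite energy. By the theory of semilinear parabolic equations \cite{H}, each $u_0\in X$ generates a unique solution, which is continuous with values in $u_0+H^2(\R)$ and smooth for $t>0$. It satisfies
\begin{align}\label{energy}
\frac{d}{dt}E(u(t))=-\|\partial_tu(t)\|_{L^2}^2.
\end{align}
The solution is global. Indeed, $F''$ is bounded below, so $\|u(t)-u_0\|_{L^2}$ grows at most exponentially. Then \eqref{energy} and $F\geq-C\dist(\cdot,\A)^2$ control $\|u(t)-u_0\|_{H^2}$.

On a bounded interval, Simon's method \cite{S} shows that solutions of such a gradient flow converge. On the line the method does not apply directly, because an orbit may break into several localized pieces which move apart forever. For second-order equations this really happens. We show that it is excluded for \eqref{EFK} and, more generally, when the wells are saddle-foci.

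\subsection{Main results}
We begin with the stationary objects.

\begin{definition}
A \textit{connection from $a$ to $b$} is a nonconstant solution $\phi$ of \eqref{ODE} on $\R$ with $\phi(-\infty)=a\in\A$ and $\phi(+\infty)=b\in\A$. It is a \textit{pulse} if $a=b$. It is \textit{isolated} if all solutions of \eqref{ODE} in some $H^2$-neighborhood of $\phi$ are translates of $\phi$. A solution $u$ of \eqref{GF} is \textit{convergent} if there is a solution $\phi_\infty\in X$ of \eqref{ODE} such that
\begin{align*}
\lim_{t\to\infty}\|u(t)-\phi_\infty\|_{H^2}=0\qquad\text{and}\qquad\int_1^\infty\|\partial_tu(t)\|_{L^2}\,dt<\infty.
\end{align*}
\end{definition}

No time-dependent translation appears in this definition. Our main theorem is the following.

\begin{theorem}\label{thmEFK}
For every $\beta\geq0$, every finite-energy solution of \eqref{EFK} is convergent.
\end{theorem}

The wells of \eqref{EFK} are saddle-foci when $\beta<\sqrt8$. In this range the result does not depend on the particular potential.

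\begin{theorem}\label{thmwells}
Assume that $F\geq0$ has at least two zeros, and that $F''>0$ at each zero. There is $\beta_0>0$ such that, if
\begin{align*}
-\beta_0<\beta<2\min_{a\in\A}\sqrt{F''(a)},
\end{align*}
then every solution of \eqref{GF} with $u_0\in X$ is convergent.
\end{theorem}

For \eqref{SH} the energy need not be bounded below, and a pattern may invade the line. The next theorem applies to \eqref{SH} when $\nu^2<4(1+\mu)$.

\begin{theorem}\label{thmSH}
Assume that $F(0)=0$, that $sF'(s)>0$ for $s\neq0$, and that $\beta^2<4F''(0)$. Assume also at least one of the following.
\begin{enumerate}
\item Some nonzero maximal solution of \eqref{ODE} tends to $0$ as $x\to-\infty$ and is not a pulse.
\item There are two pulses with different energies, or there are pulses with arbitrarily large $L^2$ norm.
\item Some pulse is isolated, for instance a transverse one.
\end{enumerate}
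Then, for every $u_0\in H^2(\R)$, either $\|u(t)\|_{L^2}\to\infty$ as $t\to\infty$, or $u$ is convergent.
\end{theorem}

\begin{remark}
The extra assumption in Theorem \ref{thmSH} excludes only the situation in which the whole unstable manifold of $0$ is one closed curve of pulses. We do not know whether this ever occurs for \eqref{SH}; near $\mu=0$ the question concerns an exponentially small splitting \cite{GG}. Condition (2) holds wherever there is homoclinic snaking. See \cite{BDL} for a computer-assisted proof of snaking.
\end{remark}

\begin{remark}
For $\beta\geq\sqrt8$, the limit in Theorem \ref{thmEFK} is $\pm1$ or a monotone kink, by \cite{B}. For $0\leq\beta<\sqrt8$ there are local minimizers of $E$ with any number of transitions \cite{KKV}, and the stationary solutions of bounded energy need not be compact modulo translations. Theorem \ref{thmEFK} says that, even so, the transitions which survive come to rest at finite positions.
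\end{remark}

\subsection{Previous results}
First, we recall what is known for second-order equations. Convergence on the whole space is known for front-like data \cite{FM} and for nonnegative compactly supported data \cite{BJP}, and the proofs use the maximum principle. Without that principle, the general description is a splitting into stationary pieces. Risler \cite{R} proved, under generic hypotheses, that bistable solutions of gradient systems on the line with energy bounded below approach a \textit{standing terrace}, that is, a finite chain of connections whose mutual distances tend to infinity. For the damped Klein--Gordon equation on the line, C\^ote, Martel and Yuan \cite{CMY} proved such a decomposition for all global solutions, and constructed solutions with any number of pieces at distances of order $\log t$.

Equation \eqref{EFK} was introduced in \cite{CER,DS}. Coullet, Elphick and Repaux \cite{CER} observed formally that oscillatory tails produce a force between kinks which changes sign with their distance, so that kinks can lock. Most of the rigorous theory concerns \eqref{ODE}; see the monograph \cite{PT}. For $\beta\geq\sqrt8$, van den Berg \cite{B} classified the bounded stationary solutions and proved that the kink is locally asymptotically stable. Multi-transition solutions in the saddle-focus case were constructed in \cite{KV,KKV}.

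On the dynamical side, slow motion of well-prepared layers was proved in \cite{KVW,HR}. Reduced equations for the positions of distant pulses go back to \cite{CP}, and were justified in general settings in \cite{E,ZM}. These reductions describe solutions near a chain of nondegenerate profiles. To our knowledge, convergence of arbitrary finite-energy solutions of \eqref{EFK} on the line has remained open.

The main point of our proof is that at least one gap in a chain always stays bounded. The force across a gap is the value of the spatial Hamiltonian there, a quantity used in a similar way in \cite{BOS,R}. We compute it, and use a discrete maximum principle to place a barrier at gap lengths where the attraction is strongest. The profiles may be degenerate, so their internal relaxation may be much larger than the force. We control it with a \L{}ojasiewicz--Simon inequality for chains, whose remainder has exactly the size of the force. Finally, we need the connections to be isolated. For this we combine analyticity, which was used for related purposes in \cite{BS,KV}, with a count of the crossings of the wells in the spirit of \cite{KKV}.

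\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\R)$, and $x_+=\max(x,0)$. The symbol $\lesssim$ stands for an inequality up to a constant which depends only on $\beta$, $F$ and the connections under consideration. The constant $\delta_0>0$ is small, depends only on $\beta$ and $F$, and is less than a third of the distance between any two wells. The spatial Hamiltonian is
\begin{align}\label{Ham}
\Ham(u)=u'u'''-\frac12(u'')^2-\frac\beta2(u')^2+F(u),\qquad\text{so that}\qquad\partial_x\Ham(u)=u'\N(u).
\end{align}

\section{Basic properties of the connections}

\subsection{Linearization at a well}
For $a\in\A$, let
\begin{align*}
L_a=\partial_x^4-\beta\partial_x^2+F''(a),\qquad f_a(w)=F'(a+w)-F''(a)w.
\end{align*}
Then $\N(a+w)=L_aw+f_a(w)$. For bounded $w$ we have $|f_a(w)|\lesssim w^2$ and $|f_a'(w)|\lesssim|w|$. By \eqref{stable}, $L_a:H^4\to L^2$ is an isomorphism.

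Let $\kappa_1,\kappa_2$ be the roots of $\kappa^4-\beta\kappa^2+F''(a)$ with positive real part. We choose $\kappa_1=\kappa_a=\lambda_a+i\omega_a$ to have the smallest real part and $\omega_a\geq0$. Thus $\omega_a>0$ exactly when $a$ is a saddle-focus. Let $G_a$ be the decaying fundamental solution of $L_a$. It is even, and $\Gamma_a=-G_a'$ is given for $r>0$ by
\begin{align*}
\Gamma_a(r)=\frac{e^{-\kappa_1r}-e^{-\kappa_2r}}{2(\kappa_2^2-\kappa_1^2)}\quad(\kappa_1\neq\kappa_2),\qquad\Gamma_a(r)=\frac{re^{-\lambda_ar}}{4\lambda_a}\quad(\kappa_1=\kappa_2).
\end{align*}
We set $\rho_a(r)=e^{-\lambda_ar}$ in the first case and $\rho_a(r)=(1+r)e^{-\lambda_ar}$ in the second. Then
\begin{align}\label{Green}
\sum_{k=0}^3|G_a^{(k)}(x)|\lesssim\rho_a(|x|),\qquad\frac{\Gamma_a(r)}{\rho_a(r)}-\re(\gamma_ae^{-i\omega_ar})\to0\quad(r\to\infty),
\end{align}
where $\gamma_a\neq0$, and $\gamma_a>0$ if $\omega_a=0$. For $r\geq0$ and $r+s\geq0$, we have
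\begin{align}\label{rho}
\rho_a(r+s)\leq\rho_a(r)(1+|s|)e^{-\lambda_as},\qquad\text{and}\qquad\rho_a(r+s)\leq\rho_a(r)\rho_a(s)\ \text{ if }s\geq0.
\end{align}
Since $L_a$ has no bounded null solution,
\begin{align}\label{rep}
w=G_a*L_aw\qquad\text{whenever }w\in L^\infty\text{ and }L_aw\in L^2+L^\infty.
\end{align}
In particular, a solution of \eqref{ODE} with $|\phi-a|\leq\delta_0$ on $\R$ is constant.

\subsection{The tails of a connection}
Let $\phi$ be a connection from $a$ to $b$. By the stable manifold theorem, $\phi-b$ and its derivatives are $O(e^{-\lambda'x})$ as $x\to+\infty$ for every $\lambda'<\lambda_b$, and similarly at $-\infty$. Hence $\phi\in X$ and $\Ham(\phi)=0$, and we may define
\begin{align}\label{amp}
A^-(\phi)=\int_\R e^{-\kappa_ax}f_a(\phi-a)\,dx,\qquad A^+(\phi)=\int_\R e^{\kappa_bx}f_b(\phi-b)\,dx.
\end{align}

Suppose that $a$ is a saddle-focus. We apply Poincar\'e's linearization theorem on its unstable manifold, which is analytic and two-dimensional. This gives a real analytic function $\Psi_a(\zeta)=\re\zeta+O(|\zeta|^2)$ near $0\in\mathbb C$ such that
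\begin{align}\label{Phi}
\Phi_a(x,\theta)=a+\Psi_a(e^{\kappa_ax+i\theta})
\end{align}
solves \eqref{ODE} for $x\ll0$. We extend it as a maximal solution. Each nonconstant solution which tends to $a$ at $-\infty$ equals $\Phi_a(\cdot-z,\theta)$ for a unique $(z,\theta)\in\R\times\R/2\pi\mathbb Z$. Solutions which tend to $a$ at $+\infty$ are obtained by reflecting $x$.

\begin{lemma}\label{amplem}
If $b$ is a saddle-focus, then $A^+(\phi)\neq0$. If $a$ is a saddle-focus, then $A^-(\phi)\neq0$.
\end{lemma}
\begin{proof}
By \eqref{rep}, $\phi'=\Gamma_b*f_b(\phi-b)$. By \eqref{Green} and dominated convergence,
\begin{align*}
e^{\lambda_bx}\phi'(x)-\re\big(\gamma_bA^+(\phi)e^{-i\omega_bx}\big)\to0\qquad(x\to+\infty).
\end{align*}
By \eqref{Phi}, $e^{\lambda_bx}\phi'(x)$ does not tend to zero. The second claim follows by reflection.
\end{proof}

\begin{lemma}\label{bounds}
\begin{enumerate}
\item There is $M$ such that $\|\phi\|_{C^4}\leq M$ for all connections $\phi$.
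\item Let $a$ be a saddle-focus. There is $\ell_0$ such that, if $\phi$ solves \eqref{ODE} and $|\phi-a|\leq\delta_0$ on an interval of length $\ell_0$, then $\phi-a$ vanishes somewhere in that interval.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\chi(x)=1/\cosh(x-x_0)$, so that $|\chi'|+|\chi''|\lesssim\chi$. For every $\eta>0$, integration by parts gives
\begin{align*}
\int(\phi')^2\chi\leq\eta\int(\phi'')^2\chi+C_\eta\int\phi^2\chi.
\end{align*}
Testing \eqref{ODE} with $\phi\chi$ and using this, we obtain
\begin{align*}
\int\Big(\frac12(\phi'')^2+\phi F'(\phi)\Big)\chi\leq C\int\phi^2\chi.
\end{align*}
Since $sF'(s)\geq cs^4-C$, this bounds $\phi$ in $H^2(x_0-1,x_0+1)$ uniformly in $x_0$. The equation then bounds the higher derivatives.

(2) If no choice of $\delta_0$ and $\ell_0$ works, there are solutions with $0<|\phi_n-a|\leq1/n$ on $[-n,n]$. Divide $\phi_n-a$ by the norm of its $3$-jet at $0$. A subsequence converges locally uniformly to a solution $w\not\equiv0$ of $L_aw=0$ which does not change sign on $\R$. This is impossible, because $w=e^{\lambda_ax}\re(c_1e^{i\omega_ax})+e^{-\lambda_ax}\re(c_2e^{i\omega_ax})$.
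\end{proof}

\subsection{Isolation of the connections}
In this subsection all wells are saddle-foci, and we assume one of the conditions
\begin{align}
&S(u)^2\lesssim E(u)\quad\text{for all }u\in X,\label{C}\\
&\A=\{0\}\quad\text{and}\quad sF'(s)>0\ \text{ for }s\neq0.\label{M}
\end{align}

\begin{lemma}\label{isolem}
Suppose that some connection from $a$ to $b$ is not isolated. Then $a=b$, and $\theta\mapsto\Phi_a(\cdot,\theta)$ is a closed $C^1$ curve of pulses in $a+H^2$ along which $E$ is constant.
\end{lemma}
\begin{proof}
We may assume that the given connection is $\phi=\Phi_a(\cdot,\theta_0)$. If $\Phi_a(\cdot,\theta)$ is a connection to $b$, there are unique $T\in\R$ and $\Theta\in\R/2\pi\mathbb Z$ such that
\begin{align}\label{match}
\Phi_a(x,\theta)=\Phi_b(T-x,\Theta)\qquad(x\in\R).
\end{align}
We call $\theta_*$ \textit{regular} if \eqref{match} holds for all $\theta$ near $\theta_*$, with $T$ and $\Theta$ analytic in $\theta$. The set of regular points is open and $2\pi$-periodic.

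\textit{Step 1: continuation.} Suppose that \eqref{match} holds for a sequence $\theta_n\to\theta_*$ with $\theta_n\neq\theta_*$, and that the corresponding $T_n$ are bounded. We claim that $\theta_*$ is regular. By Lemma \ref{bounds}(1) we can pass to the limit along a subsequence, so \eqref{match} holds at $\theta_*$. Fix $x_1$ large. The $3$-jet of $\Phi_a(\cdot,\theta)$ at $x_1$ is analytic in $\theta$ near $\theta_*$. For $\theta=\theta_n$ it lies on the local stable manifold of $b$, which is the zero set of two analytic functions. Hence it lies there for all $\theta$ near $\theta_*$, and the claim follows.

By assumption, there are connections which converge to $\phi$ in $H^2$ and are not translates of $\phi$. By \eqref{ODE} they converge uniformly in $C^3$. Their jets at $\mp x_1$ therefore lie on the local unstable and stable manifolds, and their parameters converge to those of $\phi$. Thus $\theta_0$ is regular. Let $J$ be the component of the regular set containing $\theta_0$, and lift $\Theta$ to a continuous real function on $J$. By \eqref{Phi} and \eqref{match}, $\theta\mapsto\Phi_a(\cdot,\theta)$ is a $C^1$ curve of critical points of $E$ in $\phi+H^2$. Hence $E$ is constant on $J$.

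\textit{Step 2: counting crossings.} Let $\psi$ be a nonconstant solution of \eqref{ODE} with $\Ham(\psi)=0$. For $c\in\A$ we define
\begin{align*}
Z_c=(\psi-c)-i\Big(\psi'+\psi'''-\frac\beta2\psi'\Big).
\end{align*}
At a point where $\psi=c$, we have $\psi'(\psi'''-\frac\beta2\psi')=\frac12(\psi'')^2$. If $\psi'\neq0$ there, then $-\im Z_c$ has the sign of $\psi'$. If $\psi'=0$, then $\psi''=0$, so $-\im Z_c=\psi'''\neq0$. In both cases $\psi-c$ changes sign, upward if $\im Z_c<0$ and downward if $\im Z_c>0$. Therefore $Z_c$ never vanishes, and a continuous argument of $Z_c$ crosses $\frac\pi2+\pi\mathbb Z$ only in the increasing direction. The number of zeros of $\psi-c$ in a compact interval thus differs by at most one from the increment of $\arg Z_c/\pi$.

Fix $x_0$ large, so that $|\Phi_c(x,\theta)-c|\leq\delta_0$ for $x\leq-x_0$ and all $c,\theta$. A connection cannot stay within $\delta_0$ of a well, so $T>-2x_0$ on $J$. Let $N_c(\theta)$ be the number of zeros of $\Phi_a(\cdot,\theta)-c$ in $I_\theta=[-x_0,T(\theta)+x_0]$, and choose $\arg Z_c$ continuous on $\R\times J$.

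Consider the endpoint $x=-x_0$. If $c\neq a$, then $Z_c$ stays in a half-plane, so its argument is bounded. If $c=a$, we use $\kappa_a^2=\frac\beta2+2i\lambda_a\omega_a$ and \eqref{Phi}. With $\theta'=\theta-\omega_ax_0$ and $m=\kappa_a(1+2i\lambda_a\omega_a)$, they give
\begin{align*}
e^{\lambda_ax_0}Z_a=\cos\theta'-i\re(me^{i\theta'})+O(e^{-\lambda_ax_0}).
\end{align*}
Since $\im m>0$, this $2\pi$-periodic function of $\theta$ has winding number one, and $\arg Z_a=\theta+O(1)$. The other endpoint is treated in the same way by \eqref{match}; the reflection replaces $Z_c$ by its conjugate. We conclude that
\begin{align}\label{count}
\pi N_c(\theta)=-\theta\,\mathbf 1_{\{c=a\}}-\Theta(\theta)\,\mathbf 1_{\{c=b\}}+O(1)\qquad\text{uniformly on }J.
\end{align}

\textit{Step 3: $J=\R$.} Suppose not. By periodicity, $J$ has length at most $2\pi$. Two points of $J$ with congruent values of $\Theta$ give translates of the same solution, so they coincide. Hence $\Theta(J)$ is bounded too, and by \eqref{count} all the $N_c$ are bounded on $J$.

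The crossings therefore cut $I_\theta$ into boundedly many open intervals $I'$ on which $\psi=\Phi_a(\cdot,\theta)$ avoids $\A$. On each of them,
\begin{align*}
\int_{I'}\dist(\psi,\A)^2\,dx\lesssim1.
\end{align*}
Under \eqref{C}, this holds because $E$ is constant on $J$. Under \eqref{M}, $F'(\psi)$ has one sign on $I'$ and $|F'(\psi)|\gtrsim|\psi|$. Moreover, $\int_{I'}F'(\psi)$ is bounded by \eqref{ODE} and Lemma \ref{bounds}(1), and $|\psi|\leq M$.

Since $|\psi'|\leq M$, the part of $I'$ where $\dist(\psi,\A)>\delta_0$ is covered by boundedly many unit intervals. Each remaining piece of $I'$ has length at most $\ell_0$, by Lemma \ref{bounds}(2). Thus $T$ is bounded on $J$. By Step 1 the endpoints of $J$ are regular, which is a contradiction.

Finally, if $a\neq b$, then \eqref{count} gives $N_a(\theta)<0$ for large $\theta$. Hence $a=b$.
\end{proof}

\section{Dynamics near a chain of connections}

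A \textit{chain} is a sequence of connections $\phi_1,\dots,\phi_K$, where $\phi_j$ goes from $a_{j-1}$ to $a_j$. We allow $K=0$, in which case the chain is a single well $a_0$. For $z_1<\dots<z_K$ we define
\begin{align*}
U_z=a_0+\sum_{j=1}^K\big(\phi_j(\cdot-z_j)-a_{j-1}\big),\qquad R_j=z_{j+1}-z_j,\qquad y_j=\frac{z_j+z_{j+1}}2.
\end{align*}
We refer to $R_1,\dots,R_{K-1}$ as the \textit{gaps}, and we write $\rho_j,\omega_j,\gamma_j$ for $\rho_{a_j},\omega_{a_j},\gamma_{a_j}$.

\subsection{Decomposition of almost stationary functions}

\begin{lemma}\label{decomp}
Let $u_n\in X$ satisfy $\|\N(u_n)\|_{L^2}\to0$.
\begin{enumerate}
\item Suppose that $S(u_n)$ is bounded. Then, along a subsequence, there are a chain and centers $z^n$ whose gaps tend to infinity, such that
\begin{align*}
\|u_n-U_{z^n}\|_{H^2}\to0,\qquad E(u_n)\to\sum_{j=1}^KE(\phi_j).
\end{align*}
\item For each chain of isolated connections there is $\delta_1>0$ with the following property. If $\|u_n-U_{z^n}\|_{H^2}\leq\delta_1$ and the gaps of $z^n$ tend to infinity, then $\|u_n-U_{z^n+\zeta}\|_{H^2}\to0$ along a subsequence, for some $\zeta\in\R^K$.
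\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $S(u_n)$ is bounded. Hence $u_n$ is bounded in $W^{1,\infty}$, and in $H^4$ on unit intervals. Let $B_n=\{x:\dist(u_n(x),\A)>\delta_0\}$.

In case (1), $B_n$ is covered by boundedly many unit intervals. Along a subsequence we can choose points $z_1^n<\dots<z_K^n$ of $B_n$, with gaps tending to infinity, such that $B_n$ stays within a bounded distance of them. In case (2), the given centers have this last property if $\delta_1$ is small.

Along a further subsequence, $u_n(\cdot+z_j^n)\to\psi_j$ in $C^3_{loc}$. The limit solves \eqref{ODE} and has $S(\psi_j)<\infty$. In case (1) it is a connection, because $\dist(\psi_j(0),\A)\geq\delta_0$. In case (2) we have $\|\psi_j-\phi_j\|_{H^2}\leq\delta_1$, so $\psi_j$ is a translate of $\phi_j$ if $\delta_1$ is small.

Let $\ell$ be large. On each component of $\{x:\min_j|x-z_j^n|>\ell\}$, the function $u_n$ stays within $\delta_0$ of one well $a$. Thus the $\psi_j$ form a chain. Let $\chi$ be a cutoff supported in such a component and equal to one at distance at least one from its endpoints. With $w=u_n-a$, the invertibility of $L_a$ gives
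\begin{align*}
\|\chi w\|_{H^4}\lesssim\|\N(u_n)\|_{L^2}+\delta_0\|\chi w\|_{L^2}+\|w\|_{H^3(\operatorname{supp}\chi')}.
\end{align*}
The second term on the right is absorbed. The last term tends to zero if first $n\to\infty$ and then $\ell\to\infty$. This proves the convergence in $H^2$. The convergence of the energy follows from it and from the decay of the tails.
\end{proof}

\subsection{Modulation of the centers}
For the rest of this section we fix a chain with $K\geq1$.

\begin{lemma}\label{modlem}
For small $\delta_2>0$, let $\mathcal T$ be the set of $u$ such that $\|u-U_z\|_{H^2}<\delta_2$ for some $z$ whose gaps exceed $1/\delta_2$. There is a $C^1$ map $u\mapsto z(u)$ on $\mathcal T$ such that $\varepsilon=u-U_{z(u)}$ satisfies
\begin{align}\label{orth}
\langle\varepsilon,\phi_j'(\cdot-z_j(u))\rangle=0\qquad(1\leq j\leq K).
\end{align}
Moreover, $|z(u)-z|+\|\varepsilon\|_{H^2}\lesssim\|u-U_z\|_{H^2}$ for every $z$ as above.
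\end{lemma}
\begin{proof}
The Jacobian of \eqref{orth} with respect to the centers is close to the diagonal matrix with entries $m_j=\|\phi_j'\|_{L^2}^2>0$. The implicit function theorem therefore gives a unique solution in a ball of fixed radius around $z$, together with the estimate.

It remains to see that the result does not depend on $z$. Let $\tilde z$ be another choice. Then $\|U_z-U_{\tilde z}\|_{H^2}<2\delta_2$, so each $z_j$ lies within a bounded distance of some $\tilde z_k$. Since the gaps are large and the centers are ordered, $k=j$. As $\phi_j$ is not periodic, $|z-\tilde z|\to0$ as $\delta_2\to0$.
\end{proof}

We say that a pair $(u,z)$ is \textit{$\delta$-close} if
\begin{align*}
\|u-U_z\|_{H^2}\leq\delta,\qquad D:=\|\N(u)\|_{L^2}\leq\delta,\qquad\min_jR_j\geq1/\delta.
\end{align*}
For such a pair we put $q=\max_j\rho_j(R_j)$, with $q=0$ if $K=1$. Below, $o(1)$ denotes a quantity which tends to zero as $\delta\to0$, uniformly over $\delta$-close pairs.

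Next, we recall the \L{}ojasiewicz--Simon inequality in the form of \cite[Theorem 1]{FeM}; see also \cite{S,HJ}. Let a Banach space be continuously embedded in its dual, and let an analytic functional on it have a critical point at which the Hessian is Fredholm of index zero. Then, near that point, the functional differs from its critical value by at most a constant times a power, greater than one, of the norm of its differential.

This applies to $E(\phi+\cdot)$ on $H^2$ for every solution $\phi\in X$ of \eqref{ODE}. Indeed, the functional is a continuous polynomial, and by \eqref{stable} its Hessian is a compact perturbation of a coercive operator from $H^2$ to $H^{-2}$. Hence there are $\alpha\in(0,\frac12]$ and $r_0>0$ such that
\begin{align}\label{LS}
|E(v)-E(\phi)|\lesssim\|\N(v)\|_{L^2}^{1+\alpha}\qquad\text{if }\|v-\phi\|_{H^2}<r_0.
\end{align}
We fix one $\alpha$ which works for $\phi_1,\dots,\phi_K$, and we put $\sigma=\alpha/2$.

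\subsection{Splitting at a gap}
Let $(u,z)$ be $\delta$-close, with $\delta$ small, and fix a gap $j$. We translate so that $z_j=0$. We drop the index from $a_j$, $R_j$, $y_j=R/2$, and from the objects attached to the well $a_j$. Define
\begin{align*}
w=u-a,\qquad g=\N(u),\qquad s=Lw=g-f(w),\qquad w^\pm=G*\big(s\mathbf 1_{\{\pm(x-y)>0\}}\big).
\end{align*}
By \eqref{rep}, $w=w^-+w^+$. We also put $\lambda'=(1-\sigma)\lambda>\lambda/2$ and
\begin{align*}
W(x)=\exp\big(-\lambda'\dist(x,\R\setminus(0,R))\big),\qquad p=\rho(R/2).
\end{align*}
Note that $W(x)=e^{-\lambda'x_+}$ for $x\leq y$, and that $p^2\lesssim R\rho(R)$.

\begin{lemma}\label{split}
We have $|w|+|w^-|+|w^+|\lesssim W+D$ on $\R$. Moreover, for $0\leq k\leq3$,
\begin{align}
|\partial_x^kw^+(x)|&\lesssim\rho(R-x)+D\rho(y-x)\qquad(x\leq y),\label{wplus}\\
|\partial_x^kw^-(x)|&\lesssim\rho(x)+D\rho(x-y)\qquad(x\geq y).\label{wminus}
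\end{align}
In particular, $\|w^+\|_{H^3(-\infty,y)}+\|w^-\|_{H^3(y,\infty)}+|w(y)|\lesssim p+D$.
\end{lemma}
\begin{proof}
Since $W(x')\leq e^{\lambda'|x-x'|}W(x)$, we have $|G|*W\lesssim W$. Also $|G|*|g|\lesssim D$. Given $\eta>0$, choose $\ell$ large and $\delta$ small so that $|w|\leq\eta$ on $[\ell,R-\ell]$. Then $|f(w)|\leq C\eta|w|+C_\ell W$ on $\R$. The finite number $Y=\sup|w|/(W+D)$ therefore satisfies $Y\leq C\eta Y+C_\ell'$. Taking $\eta$ small, we obtain $|w|\lesssim W+D$. Hence
\begin{align}\label{source}
|s|\lesssim|g|+W^2+D^2,
\end{align}
which also gives the bound on $w^\pm$.

For $x\leq y$, \eqref{Green} and \eqref{source} yield
\begin{align*}
|\partial_x^kw^+(x)|\lesssim\int_y^\infty\rho(x'-x)\big(|g|+W^2+D^2\big)\,dx'.
\end{align*}
For the terms $|g|+D^2$, we use $\rho(x'-x)\leq\rho(y-x)\rho(x'-y)$. For the term $W^2$, we use
\begin{align*}
\rho(x'-x)\leq\rho(R-x)(1+|x'-R|)e^{-\lambda(x'-R)}
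\end{align*}
together with $2\lambda'>\lambda$. This proves \eqref{wplus}, and \eqref{wminus} is symmetric. The last claim follows from $\rho(R-x)\leq p\,\rho(y-x)$ for $x\leq y$.
\end{proof}

\subsection{Energy estimates}
We now extend \eqref{LS} to chains. It is essential that the remainder is $q$, and not a smaller power of $q$.

\begin{lemma}\label{LSchain}
If $\delta$ is small and $(u,z)$ is $\delta$-close, then
\begin{align*}
\Big|E(u)-\sum_{j=1}^KE(\phi_j)\Big|\lesssim D^{1+\alpha}+q.
\end{align*}
\end{lemma}
\begin{proof}
We use induction on $K$. The case $K=1$ is \eqref{LS}. For $K\geq2$, we split at one gap and put $u^\pm=a+w^\pm$. Then $u^-=u-w^+$, so Lemma \ref{split} shows that $u^-$ is within $o(1)$ in $H^2$ of the part of the chain to the left of the gap. Likewise, $u^+$ is within $o(1)$ of the part to the right.

First, we estimate the residuals. We have
\begin{align*}
\N(u^-)=\big(g+f(w^-)-f(w)\big)\mathbf 1_{\{x<y\}}+f(w^-)\mathbf 1_{\{x>y\}}.
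\end{align*}
For $x<y$, $|f(w^-)-f(w)|\lesssim(W+D)|w^+|$. By \eqref{rho},
\begin{align*}
\|W\rho(R-\cdot)\|_{L^2(-\infty,y)}\lesssim\rho(R)\,Re^{\sigma\lambda R/2}\lesssim\rho(R)^{1-\sigma}.
\end{align*}
By \eqref{wminus}, $\|f(w^-)\|_{L^2(y,\infty)}\lesssim p^2+D^2$. Together with \eqref{wplus} and the symmetric estimates for $u^+$, this gives
\begin{align}\label{resid}
\|\N(u^\pm)\|_{L^2}\lesssim D+\rho(R)^{1-\sigma}.
\end{align}

Second, we compare the energies. Let $F_3(v)=F(a+v)-\frac12F''(a)v^2$. Integration by parts gives
\begin{align*}
E(u)-E(u^-)-E(u^+)=\int_{-\infty}^ysw^+\,dx+\int_\R\big(F_3(w)-F_3(w^-)-F_3(w^+)\big)dx.
\end{align*}
The last integrand is $O\big(|w^-||w^+|(|w^-|+|w^+|)\big)$. Using \eqref{source}, \eqref{wplus} and \eqref{rho}, we bound the contribution of $\{x<y\}$ by
\begin{align*}
\int_{-\infty}^y\big(|g|+W^2+D^2\big)|w^+|\,dx\lesssim\rho(R)+D(p+D).
\end{align*}
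The contribution of $\{x>y\}$ is bounded in the same way. Since $1+1/\alpha\geq3$,
\begin{align*}
Dp\leq D^{1+\alpha}+p^{1+1/\alpha}\lesssim D^{1+\alpha}+\rho(R).
\end{align*}
It remains to apply the induction hypothesis to $u^\pm$, using \eqref{resid} and $(1-\sigma)(1+\alpha)\geq1$.
\end{proof}

\subsection{Motion of the centers}
For $1\leq j\leq K-1$, we define the force across the $j$-th gap by
\begin{align}\label{hdef}
h_j(R)=\rho_j(R)\re\big(\Lambda_je^{-i\omega_jR}\big),\qquad\Lambda_j=\gamma_jA^+(\phi_j)A^-(\phi_{j+1}).
\end{align}
Positive values of $h_j$ will correspond to attraction.

\begin{lemma}\label{force}
If $(u,z)$ is $\delta$-close, then $\Ham(u)(y_j)=h_j(R_j)+o(1)(q+D)$.
\end{lemma}
\begin{proof}
Write $\Ham(u)=\Ham_2(w)+F_3(w)$, where $\Ham_2$ is quadratic and $\partial_x\Ham_2(v)=v'Lv$. By Lemma \ref{split}, $|F_3(w(y))|\lesssim(p+D)^3=o(1)(q+D)$.

On $(-\infty,y)$ we have $Lw^+=0$, and $w^+$ decays at $-\infty$. Hence $\Ham_2(w^+)(y)=0$, and similarly $\Ham_2(w^-)(y)=0$. The cross term $\Ham_2(w)-\Ham_2(w^-)-\Ham_2(w^+)$ vanishes at $-\infty$, and its derivative on $(-\infty,y)$ is $(w^+)'s$. Therefore
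\begin{align}\label{double}
\Ham_2(w)(y)=\int_{x<y}\int_{x'>y}\Gamma(x'-x)s(x)s(x')\,dx'dx.
\end{align}

We decompose $s=s_0+s_1$, where $s_0=-f(w)\mathbf 1_{\{W\geq D\}}$. Then $|s_0|\lesssim W^2$ and $|s_1|\lesssim|g|+D^2$. By \eqref{rho},
\begin{align*}
\int_\R\rho(|x-y|)|s_0|\,dx\lesssim p,\qquad\int_\R\rho(|x-y|)|s_1|\,dx\lesssim D.
\end{align*}
Since $|\Gamma(x'-x)|\lesssim\rho(y-x)\rho(x'-y)$, the terms of \eqref{double} which contain $s_1$ are $O(D(p+D))=o(1)D$.

In the remaining term, we substitute $x'=R+x''$ and divide by $\rho(R)$. Along any sequence with $\delta\to0$, we have the pointwise limits
\begin{gather*}
s_0(x)\to-f(\phi_j(x)-a),\qquad s_0(R+x'')\to-f(\phi_{j+1}(x'')-a),\\
\frac{\Gamma(R+x''-x)}{\rho(R)}-\re\big(\gamma e^{-i\omega R}e^{\kappa x}e^{-\kappa x''}\big)\to0.
\end{gather*}
By \eqref{rho}, the integrand is dominated by a constant times the integrable function
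\begin{align*}
(1+|x|+|x''|)\,e^{\lambda x-2\lambda'x_+}\,e^{-\lambda x''-2\lambda'(-x'')_+}.
\end{align*}
By dominated convergence and \eqref{amp}, this term equals $h_j(R)+o(1)\rho(R)$.
\end{proof}

\begin{lemma}\label{motion}
Let $u$ solve \eqref{GF}, and let $z(t)=z(u(t))$. At any time $t>0$ at which $(u(t),z(t))$ is $\delta$-close, we have
\begin{align*}
\dot R_j=\frac{h_{j+1}-h_j}{m_{j+1}}+\frac{h_{j-1}-h_j}{m_j}+o(1)(q+D)\qquad(1\leq j\leq K-1).
\end{align*}
Here $h_k=h_k(R_k)$ for $1\leq k\leq K-1$, and $h_0=h_K=0$.
\end{lemma}
\begin{proof}
Differentiating \eqref{orth} in time gives
\begin{align*}
\sum_k\dot z_k\langle\phi_k'(\cdot-z_k),\phi_j'(\cdot-z_j)\rangle-\dot z_j\langle\varepsilon,\phi_j''(\cdot-z_j)\rangle=\langle\N(u),\phi_j'(\cdot-z_j)\rangle.
\end{align*}
Hence $|\dot z|\lesssim D$, and the left side equals $m_j\dot z_j+o(1)D$. Put $y_0=-\infty$ and $y_K=+\infty$. Then $\phi_j'(\cdot-z_j)$ differs from $\mathbf 1_{(y_{j-1},y_j)}\partial_xu$ by $o(1)$ in $L^2$. By \eqref{Ham},
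\begin{align*}
m_j\dot z_j=\Ham(u)(y_j)-\Ham(u)(y_{j-1})+o(1)D,
\end{align*}
where $\Ham(u)(\pm\infty)=0$. We conclude by Lemma \ref{force}.
\end{proof}

\section{Global dynamics of the gaps}

In this section, $u$ is a solution of \eqref{GF} such that
\begin{align}\label{liminf}
\liminf_{t\to\infty}S(u(t))<\infty.
\end{align}
Then $E(u(t))$ decreases to a finite limit $E_\infty$, and $D(t)=\|\partial_tu(t)\|_{L^2}$ is square integrable. We differentiate \eqref{GF} in time and use that $F''$ is bounded below. This gives $\frac d{dt}D^2\lesssim D^2$, so $D(t)\to0$.

By Lemma \ref{decomp}(1), there are $t_n\to\infty$, a chain, and centers $z^n$ with gaps tending to infinity, such that
\begin{align}\label{seq}
\|u(t_n)-U_{z^n}\|_{H^2}\to0,\qquad E_\infty=\sum_{j=1}^KE(\phi_j).
\end{align}
We write $\mathcal G(t)=E(u(t))-E_\infty\geq0$.

\subsection{Estimate of the length of the orbit}

\begin{lemma}\label{length}
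Let $\tau\geq0$, and suppose that $\mathcal G\leq C_0(D^{1+\alpha}+\tau)$ on $I=[s_0,s_1]$. Then
\begin{align*}
\int_ID\,dt\leq C\Big(\mathcal G(s_0)^{\frac\alpha{1+\alpha}}+\sqrt{\tau|I|}\Big),
\end{align*}
where $C$ depends only on $C_0$ and $\alpha$.
\end{lemma}
\begin{proof}
Since $\mathcal G'=-D^2$, the set where $\mathcal G>2C_0\tau$ is an initial part of $I$. On this part $\mathcal G\leq2C_0D^{1+\alpha}$, so $-\frac d{dt}\mathcal G^{\alpha/(1+\alpha)}\geq cD$. On the rest of $I$ we have $\int D^2\leq2C_0\tau$, and we use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A barrier for the gaps}
We call a chain \textit{attracting} if, for each $1\leq j\leq K-1$, either $a_j$ is a saddle-focus, or $a_j$ is a real saddle and $\Lambda_j>0$. In the first case $\Lambda_j\neq0$ by Lemma \ref{amplem}. Thus, in both cases, there are $c,\ell>0$ such that
\begin{align}\label{attr}
\text{every interval of length $\ell$ in $[0,\infty)$ contains a point where }h_j\geq c\rho_j.
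\end{align}
We define the weights
\begin{align*}
B_j=M_j(M_K-M_j),\qquad M_j=m_1+\dots+m_j,\qquad M_0=0.
\end{align*}
They satisfy $B_0=B_K=0$ and, for $1\leq j\leq K-1$,
\begin{align}\label{concave}
B_j>0,\qquad\frac{B_{j+1}-B_j}{m_{j+1}}+\frac{B_{j-1}-B_j}{m_j}=-(m_j+m_{j+1}).
\end{align}
For small $\tau>0$, let $r_j=r_j(\tau)$ be the largest solution of $h_j(r)=B_j\tau$. By \eqref{attr} and $h_j(\infty)=0$, it exists and tends to infinity as $\tau\to0$.

\begin{lemma}\label{barrier}
For an attracting chain with $K\geq2$, there are $d\in(0,1)$ and $c_0,C_1>0$, independent of small $\tau$, with the following property. If $R_k\geq r_k-d$ for all $k$, then $q\leq C_1\tau$. If in addition $R_j\leq r_j+d$ for some $j$, then
\begin{align*}
\frac{h_{j+1}-h_j}{m_{j+1}}+\frac{h_{j-1}-h_j}{m_j}\leq-c_0\tau.
\end{align*}
\end{lemma}
\begin{proof}
By the choice of $r_k$, we have $h_k\leq B_k\tau$ on $[r_k,\infty)$. Applying \eqref{attr} to $[r_k,r_k+\ell]$ gives $\rho_k(r_k)\lesssim\tau$. Hence $\rho_k+|h_k'|\lesssim\tau$ on $[r_k-1,\infty)$, which proves the first claim. It also gives
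\begin{align*}
h_k(R_k)\leq B_k\tau+Cd\tau\quad\text{for all }k,\qquad h_j(R_j)\geq B_j\tau-Cd\tau.
\end{align*}
The second claim now follows from \eqref{concave} if $d$ is small.
\end{proof}

\subsection{The solution does not split}

\begin{lemma}\label{nosplit}
If the chain in \eqref{seq} is attracting and consists of isolated connections, then $K\leq1$.
\end{lemma}
\begin{proof}
Suppose that $K\geq2$. We choose the constants in the following order.

First, let $\eta>0$ be small in terms of the chain, as specified at the end of the proof. Put $\delta_3=\min(\delta_1,\delta_2/2)$. Choose $\delta\in(0,\delta_3)$ so that Lemma \ref{LSchain} applies and the factor $o(1)$ in Lemma \ref{motion} is at most $\eta$ in absolute value.

Second, by Lemma \ref{decomp}(2) and Lemma \ref{modlem}, there is $\delta'\in(0,\delta)$ such that, for $v\in\mathcal T$ with modulated centers and remainder $\varepsilon$,
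\begin{align}\label{improve}
\|\varepsilon\|_{H^2}\leq\delta_3,\quad\|\N(v)\|_{L^2}\leq\delta',\quad\min_jR_j\geq1/\delta'\qquad\Longrightarrow\qquad\|\varepsilon\|_{H^2}\leq\delta.
\end{align}

Third, choose $T_*>0$ so that $D\leq\delta'$ and $\mathcal G\leq1$ on $[T_*,\infty)$.

Last, consider the open set
\begin{align*}
\mathcal O=\big\{v\in\mathcal T:\ \|\varepsilon\|_{H^2}<\delta_3,\ R_k>r_k(\tau)-d\text{ for all }k\big\}.
\end{align*}
Choose $\tau$ so small that $r_k(\tau)-1\geq1/\delta'$ for all $k$, and that $u(T_*)\notin\mathcal O$. The latter is possible because, if $u(T_*)\in\mathcal T$, its gaps are fixed finite numbers.

By \eqref{seq}, there is $t_n>T_*$ such that $u(t_n)\in\mathcal O$ and $R_k(t_n)>r_k+d$ for all $k$. Let $s_0\in[T_*,t_n)$ be the last time before $t_n$ at which $u\notin\mathcal O$. By \eqref{improve}, $(u(t),z(t))$ is $\delta$-close on $(s_0,t_n]$. By continuity, $u(s_0)\in\mathcal T$ and the pair is $\delta$-close at $s_0$ as well. Since $\delta<\delta_3$, we must have $R_j(s_0)=r_j-d$ for some $j$. Let $s_1\in(s_0,t_n)$ be the first later time at which $R_j=r_j+d$, and put $I=[s_0,s_1]$.

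On $I$, Lemma \ref{barrier} gives $q\leq C_1\tau$. By Lemma \ref{LSchain} and \eqref{seq}, it follows that $\mathcal G\lesssim D^{1+\alpha}+\tau$ on $I$. Lemma \ref{length} then yields
\begin{align*}
\int_ID\,dt\leq C_2(1+\tau|I|),
\end{align*}
where $C_2$ depends only on the chain. On the other hand, Lemmas \ref{motion} and \ref{barrier} give $\dot R_j\leq-c_0\tau+\eta(C_1\tau+D)$ on $I$. Integrating over $I$, we obtain
\begin{align*}
2d\leq-\big(c_0-\eta(C_1+C_2)\big)\tau|I|+\eta C_2.
\end{align*}
This is false if $\eta(C_1+C_2)<\min(c_0,2d)$.
\end{proof}

\begin{lemma}\label{conv}
If $K\leq1$ in \eqref{seq}, then $u$ is convergent.
\end{lemma}
\begin{proof}
There are a solution $\phi\in X$ of \eqref{ODE} and $x_n\in\R$ such that $\|u(t_n)-\phi(\cdot-x_n)\|_{H^2}\to0$ and $E(\phi)=E_\infty$. The inequality \eqref{LS} is invariant under translations. Suppose that $\|u(t)-\phi(\cdot-x_n)\|_{H^2}<r_0$ on $[t_n,t')$. On this interval, Lemma \ref{length} with $\tau=0$ gives
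\begin{align*}
\|u(t)-u(t_n)\|_{L^2}\leq\int_{t_n}^tD\lesssim\mathcal G(t_n)^{\frac\alpha{1+\alpha}},
\end{align*}
and the equation gives $\|\partial_x^4u(t)\|_{L^2}\lesssim1$. By interpolation, $\|u(t)-u(t_n)\|_{H^2}$ tends to zero as $n\to\infty$, uniformly on $[t_n,t')$. For large $n$ we may therefore take $t'=\infty$. Hence $\int^\infty D<\infty$, and $u(t)$ converges in $u_0+H^2$. The limit solves \eqref{ODE} because $D(t)\to0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmwells}]
We first check \eqref{C}. Let $I$ be a unit interval and $m=\max_I|u'|$. If $m>2\|u''\|_{L^2(I)}$, then $|u'|\geq m/2$ on $I$. In that case $\dist(u,\A)\geq m/(8\#\A)$ on at least half of $I$. Summing over unit intervals, we obtain
\begin{align*}
\|u'\|_{L^2}^2\lesssim\|u''\|_{L^2}^2+\|\dist(u,\A)\|_{L^2}^2.
\end{align*}
Since $F\gtrsim\dist(\cdot,\A)^2$, \eqref{C} holds for all $\beta>-\beta_0$ if $\beta_0$ is small. We also take $\beta_0<2\min_{a\in\A}\sqrt{F''(a)}$. Then, in the stated range of $\beta$, all wells are saddle-foci and every solution satisfies \eqref{liminf}.

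Next, we show that all connections are isolated. Otherwise, by Lemma \ref{isolem}, there is a well $a$ such that every connection leaving $a$ returns to $a$. Take a well $b\neq a$, and take initial data in $X$ with limit $a$ at $-\infty$ and limit $b$ at $+\infty$. For this solution, \eqref{seq} provides a chain from $a$ to $b$. Such a chain contains a connection from $a$ to another well, which is a contradiction.

Every chain is attracting, so Lemmas \ref{nosplit} and \ref{conv} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEFK}]
For $0\leq\beta<\sqrt8$, this is a case of Theorem \ref{thmwells}. Let $\beta\geq\sqrt8$. The inequality \eqref{C} still holds, so \eqref{liminf} is satisfied. By \cite{B}, the only bounded stationary solutions, up to translation, are the constants $0,\pm1$, periodic solutions, and $\pm\phi_*$, where $\phi_*$ increases from $-1$ to $1$. Thus the connections are the translates of $\pm\phi_*$, and they are isolated.

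For $a=\pm1$ we have $f_a(w)=aw^2(3+aw)$. If $w=\pm\phi_*-a$, then $-2<aw<0$, so $f_a(w)$ has the sign of $a$. Since $\kappa_a$ is real and $\gamma_a>0$, \eqref{amp} and \eqref{hdef} give $\Lambda_j>0$ for every gap. Every chain is therefore attracting, and we conclude by Lemmas \ref{nosplit} and \ref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSH}]
Here \eqref{M} holds, and $0$ is a saddle-focus. Suppose that some pulse is not isolated. By Lemma \ref{isolem}, every nonzero solution which tends to $0$ at $-\infty$ is then a translate of a point on one closed curve of pulses of equal energy. This contradicts each of (1), (2) and (3). Hence all connections are isolated.

If $\|u(t)\|_{L^2}$ does not tend to infinity, it is bounded along a sequence of times tending to infinity. We have
\begin{align*}
E(u_0)\geq E(u(t))\geq\frac14\|\partial_x^2u(t)\|_{L^2}^2-C\|u(t)\|_{L^2}^2,
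\end{align*}
so \eqref{liminf} holds. Lemmas \ref{nosplit} and \ref{conv} show that $u$ is convergent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} J. B. van den Berg,
\textit{The phase-plane picture for a class of fourth-order conservative differential equations},
J. Differential Equations \textbf{161} (2000), 110--153.

\bibitem{BDL} J. B. van den Berg, G. W. Duchesne, J.-P. Lessard,
\textit{From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs},
preprint, arXiv:2507.16798.

\bibitem{BOS} F. Bethuel, G. Orlandi, D. Smets,
\textit{Slow motion for gradient systems with equal depth multiple-well potentials},
J. Differential Equations \textbf{250} (2011), 53--94.

\bibitem{BS} B. Buffoni, E. S\'er\'e,
\textit{A global condition for quasi-random behavior in a class of conservative systems},
Comm. Pure Appl. Math. \textbf{49} (1996), 285--305.

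\bibitem{BJP} J. Busca, M. A. Jendoubi, P. Pol\'a\v{c}ik,
\textit{Convergence to equilibrium for semilinear parabolic problems in $\R^N$},
Comm. Partial Differential Equations \textbf{27} (2002), 1793--1814.

\bibitem{CP} J. Carr, R. L. Pego,
\textit{Metastable patterns in solutions of $u_t=\epsilon^2u_{xx}-f(u)$},
Comm. Pure Appl. Math. \textbf{42} (1989), 523--576.

\bibitem{CMY} R. C\^ote, Y. Martel, X. Yuan,
\textit{Long-time asymptotics of the one-dimensional damped nonlinear Klein--Gordon equation},
Arch. Ration. Mech. Anal. \textbf{239} (2021), 1837--1874.

\bibitem{CER} P. Coullet, C. Elphick, D. Repaux,
\textit{Nature of spatial chaos},
Phys. Rev. Lett. \textbf{58} (1987), 431--434.

\bibitem{DS} G. T. Dee, W. van Saarloos,
\textit{Bistable systems with propagating fronts leading to pattern formation},
Phys. Rev. Lett. \textbf{60} (1988), 2641--2644.

\bibitem{E} S.-I. Ei,
\textit{The motion of weakly interacting pulses in reaction-diffusion systems},
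J. Dynam. Differential Equations \textbf{14} (2002), 85--137.

\bibitem{FeM} P. M. N. Feehan, M. Maridakis,
\textit{\L{}ojasiewicz--Simon gradient inequalities for analytic and Morse--Bott functions on Banach spaces},
J. Reine Angew. Math. \textbf{765} (2020), 35--67.

\bibitem{FM} P. C. Fife, J. B. McLeod,
\textit{The approach of solutions of nonlinear diffusion equations to travelling front solutions},
Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

\bibitem{GG} J. P. Gaiv\~ao, V. Gelfreich,
\textit{Splitting of separatrices for the Hamiltonian-Hopf bifurcation with the Swift--Hohenberg equation as an example},
Nonlinearity \textbf{24} (2011), 677--698.

\bibitem{HJ} A. Haraux, M. A. Jendoubi,
\textit{The \L{}ojasiewicz gradient inequality in the infinite-dimensional Hilbert space framework},
J. Funct. Anal. \textbf{260} (2011), 2826--2842.

\bibitem{HR} G. Hayrapetyan, M. Rinaldi,
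\textit{Slow motion for the 1D Swift--Hohenberg equation},
J. Differential Equations \textbf{262} (2017).

\bibitem{H} D. Henry,
\textit{Geometric theory of semilinear parabolic equations},
Lecture Notes in Math. \textbf{840}, Springer, 1981.

\bibitem{KKV} W. D. Kalies, J. Kwapisz, R. C. A. M. VanderVorst,
\textit{Homotopy classes for stable connections between Hamiltonian saddle-focus equilibria},
Comm. Math. Phys. \textbf{193} (1998), 337--371.

\bibitem{KV} W. D. Kalies, R. C. A. M. VanderVorst,
\textit{Multitransition homoclinic and heteroclinic solutions of the extended Fisher--Kolmogorov equation},
J. Differential Equations \textbf{131} (1996), 209--228.

\bibitem{KVW} W. D. Kalies, R. C. A. M. VanderVorst, T. Wanner,
\textit{Slow motion in higher-order systems and $\Gamma$-convergence in one space dimension},
Nonlinear Anal. \textbf{44} (2001), 33--57.

\bibitem{PT} L. A. Peletier, W. C. Troy,
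\textit{Spatial patterns: higher order models in physics and mechanics},
Birkh\"auser, 2001.

\bibitem{R} E. Risler,
\textit{Global relaxation of bistable solutions for gradient systems in one unbounded spatial dimension},
arXiv:1604.00804.

\bibitem{S} L. Simon,
\textit{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems},
Ann. of Math. (2) \textbf{118} (1983), 525--571.

\bibitem{ZM} S. Zelik, A. Mielke,
\textit{Multi-pulse evolution and space-time chaos in dissipative systems},
Mem. Amer. Math. Soc. \textbf{198} (2009), no. 925.

\end{thebibliography}
\end{document}
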